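\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbf P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbf G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\kk}{\mathsf k}
\newcommand{\Mbar}{\overline M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

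\begin{document}

\title{Quantum cohomology of symplectic resolutions\\ at singular values of the K\"ahler parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary conical symplectic resolution, we study the specialization of equivariant
quantum cohomology at any point of the K\"ahler torus, including the poles of the quantum
product. After the conical parameter $\hbar$ is inverted, the specialization is the
quotient of the cohomology by the images of the residues of the divisor operators. This
proves, with $\hbar$ inverted, the surjectivity conjectured by McBreen and Proudfoot. The
kernel in their conjecture is determined exactly, without inverting $\hbar$. The main
geometric input is that certain counts of sections over $\PP^1$ are Laurent polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

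A conical symplectic resolution is a projective resolution $\pi:X\to X_0$ of an affine
cone such that $X$ carries an algebraic symplectic form of positive weight. Examples
include cotangent bundles of flag varieties, Nakajima quiver varieties and Slodowy
varieties. The equivariant quantum cohomology of $X$ is a family of commutative rings
depending on a K\"ahler parameter $q$. Already for $T^*\PP^1$, its structure constants
have a pole at $q=1$.

McBreen and Proudfoot \cite{McP} found a way to specialize at such a pole. They take the
algebra generated by cohomology classes over polynomials in $q$, set $q=1$, and divide by
the annihilator of the conical parameter $\hbar$. The cohomology of $X$ maps linearly to
the resulting ring. They conjectured that this map is surjective, and that its kernel is
the natural complement of the intersection cohomology of $X_0$. They proved both
statements for hypertoric varieties.

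In this paper we treat all conical symplectic resolutions and all values of $q$. Our main
result, Theorem~\ref{main}, says that the kernel is spanned by the images of the residues
of quantum multiplication by divisors, and that the map is surjective once $\hbar$ is
inverted. The localized specialization is therefore a direct sum of intersection
cohomology groups of leaf closures, selected by the residues. We do not assume that
torus fixed points are isolated or that divisors generate the cohomology.

The result falls short of the surjectivity statement of \cite{McP} in one respect. We
show that the cokernel is $\hbar$-power torsion, but we prove that it vanishes only under
the extra hypothesis of section~\ref{integral}. The description of the kernel in
\cite{McP} does need to be modified in general, as the example in section~\ref{hilb}
shows.

\subsection{Relation to other work}

The hypertoric proof in \cite{McP} rests on the presentation of the quantum ring in
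\cite{McS}, and it recovers the ring structure on intersection cohomology constructed in
\cite{BP}. For the other families computed in \cite{OP,MOb,BMO,MO}, the explicit formulas
concern multiplication by divisors. The general form of such formulas is conjectured in
\cite{Ok}, and rationality of the whole product is conjectured in \cite{MO}. We prove the
part of these expectations that we need, in Proposition~\ref{divisors}. The difficulty
in the specialization problem is to control products of classes of higher degree; compare
\cite[Remark 4.1]{KMP}.

Several of our tools have earlier sources. Reduced virtual classes are compared with the
virtual classes of a one-parameter deformation as in \cite{BKL,MOb,BMO}. Section counts
and shift operators come from \cite{Se,OP,BMO,MO,Ir}, and shift operators are used to
constrain residues in \cite{EV}. The device of regluing a neighborhood of a curve in the
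analytic category follows Pardon \cite{Pa}. Our isotropy lemma is a version, for a
singular target, of the Lagrangian property of mapping spaces \cite{Ca}.
Lemma~\ref{gauss} is a noncompact instance of the genus $0$ integrality statement of
\cite{KP,IP}.

\section{Statement of theorems}

\subsection{Conical symplectic resolutions}

Let $X$ be a smooth connected variety of dimension $2n$ with an algebraic symplectic form
$\omega$, such that $\pi:X\to X_0=\mathrm{Spec}\,\CC[X]$ is projective and birational.
Let $\bS=\CC^*$ act on $X$ so that $\tau^*\omega=\tau^w\omega$ with $w>0$, and so that
$X_0$ contracts to a point $0$ as $\tau\to0$. Let $G$ be a connected reductive group,
possibly trivial, acting by Hamiltonian automorphisms that commute with $\bS$. Put
$\bG=G\times\bS$ and fix a maximal torus $T\subset\bG$.

Let $\hbar$ be the first Chern class of the standard character of $\bS$. We write
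$$H=H^*_{\bG}(X,\CC),\qquad \kk_0=H^*_{\bG}(\mathrm{pt},\CC),\qquad
\kk=\kk_0[\hbar^{-1}],\qquad \KK=\Frac H^*_T(\mathrm{pt},\CC).$$
The odd cohomology of $X$ vanishes \cite[Proposition 2.5]{BPW}, so $H$ is free over
$\kk_0$. Localization defines a nondegenerate pairing $(\,,)$ on $H\otimes\KK$.

Let $N$ be $H_2(X,\ZZ)$ modulo torsion. Since $H^i(X,\mathcal O)=0$ for $i>0$, the dual
lattice has a basis consisting of Chern classes of line bundles. We choose
$\bS$-linearizations of these bundles, and let $D_1,\dots,D_b\in H^2_{\bG}(X,\CC)$ lift
their $\bS$-equivariant Chern classes.

\subsection{The Steinberg algebra}\label{steinberg}

The map $\pi$ is semismall \cite{Ka}, so $Z=X\times_{X_0}X$ has dimension $2n$. The
$2n$-dimensional cycles on $Z$ form an algebra under convolution, which acts on $H$. By
the decomposition theorem \cite[\S8.9]{CG}, this algebra is $\bigoplus\End(V_{O,\chi})$,
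and
\begin{equation}\label{decomp}
H=\bigoplus_{(O,\chi)} IH^*_{\bG}(\overline O,\chi)\otimes V_{O,\chi}.
\end{equation}
Here $O$ runs over the symplectic leaves of $X_0$ and $\chi$ over irreducible local
systems on $O$. The open leaf contributes $IH^*_{\bG}(X_0)$.

Transposition of cycles is adjunction with respect to the intersection forms on the top
homology of the fibers of $\pi$, and these forms are definite \cite{dCM}. Let
$\cS\subset\End H$ be the image of the convolution algebra. It follows that $\cS$ is a
finite-dimensional $C^*$-algebra in which symmetric real cycles are self-adjoint. By
semisimplicity, we may fix a homogeneous $\kk_0$-basis of $H$ in which $\cS$ acts by
constant matrices.

\subsection{Quantum product and residues}

Let $\Lambda\subset\CC[N]$ be the semigroup ring of effective curve classes. The small
equivariant quantum product is defined over the completion of $\Lambda$ by
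$$(\gamma_1*\gamma_2,\gamma_3)=\sum_\beta q^\beta
\int_{[\Mbar_{0,3}(X,\beta)]^{\vir}}\ev_1^*\gamma_1\,\ev_2^*\gamma_2\,\ev_3^*\gamma_3 .$$
The following proposition provides the residues that appear in the main theorem.

\begin{prop}\label{divisors}
\begin{enumerate}
\item[(a)] The structure constants of $*$ lie in $\kk_0\otimes\Frac\Lambda$.
\item[(b)] There is a finite set $\Delta\subset N$ of pairwise nonproportional primitive
vectors, and there are $\cS$-valued rational functions $Q_\alpha(y)$, such that for every
divisor class $D$,
$$D*\;=\;D\cup\;+\;w\hbar\sum_{\alpha\in\Delta}(D\cdot\alpha)\,Q_\alpha(q^\alpha).$$
\item[(c)] The poles of $Q_\alpha$ in $\CC^*$ are simple, and each residue
$$c_{\alpha,\zeta}=\Res_{y=\zeta}\,Q_\alpha(y)\frac{dy}{y}$$
is self-adjoint.
\item[(d)] The eigenvalues of $c_{\alpha,\zeta}$ are nonnegative.
\end{enumerate}
\end{prop}

\subsection{Specialization}

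Let $P$ be the $\Lambda$-subalgebra of quantum cohomology generated by $H$. Fix a point
$q_0$ of the K\"ahler torus $\Hom(N,\CC^*)$, and let $\mathfrak m\subset\Lambda$ be the
corresponding maximal ideal. Following \cite{McP}, we set
$$R=P/\mathfrak mP,\qquad R'=R/\mathrm{Ann}(\hbar),$$
and we let $\psi:H\to R'$ be the natural $\kk_0$-linear map. The specialization in
\cite{McP} is at $q=1$ after a sign twist by a class $\kappa\in H^2(X,\ZZ/2)$. In our
notation this is $q_0=(-1)^\kappa$. Conjecture 2.5 of \cite{McP} asserts that $\psi$ is
then surjective, and that its kernel is the sum of the terms of \eqref{decomp} other than
$IH^*_{\bG}(X_0)$.

Define the total residue at $q_0$ by
$$c=\sum_{\alpha\in\Delta}c_{\alpha,\,q_0^\alpha}\in\cS .$$

\begin{theorem}\label{main}
For every conical symplectic resolution and every $q_0$, the following hold.
\begin{enumerate}
\item[(a)] The kernel of $\psi$ equals $\im c=\sum_\alpha\im c_{\alpha,\,q_0^\alpha}$.
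\item[(b)] The map $\psi$ becomes surjective after inverting $\hbar$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{ih}
The commutative ring $R'[\hbar^{-1}]$ is a free $\kk$-module of finite rank, and
$$R'[\hbar^{-1}]\;\cong\;\bigoplus_{(O,\chi)}
IH^*_{\bG}(\overline O,\chi)[\hbar^{-1}]\otimes\ker\left(c|_{V_{O,\chi}}\right),$$
where the sum is over the nonzero terms of \eqref{decomp}. Over $\KK$ it is a Frobenius
algebra for the Poincar\'e pairing. If $c$ is invertible on every term other than the one
for the open leaf, then $IH^*_{\bG}(X_0)[\hbar^{-1}]$ is a commutative ring.
\end{cor}

\begin{cor}\label{regular}
The full quantum product is regular at every point of the K\"ahler torus at which the
divisor operators are regular.
\end{cor}

\subsection{Overview of proof}

Write $q=q_0e^x$. Quantum multiplication by the divisor $x$ itself is regular at $x=0$,
with value $w\hbar c$. Its generalized eigenspaces split the quantum ring near $q_0$, and
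the factors with nonzero eigenvalue disappear on specializing. The problem is to show that
the product on the remaining factor has no pole.

For this we use the Seidel element $\sigma$ of the conical action. We prove that
multiplication by $\sigma*\gamma$ is a Laurent polynomial in $q$ for every class
$\gamma$. We then show that $\sigma$ is invertible on the remaining factor.

Section~\ref{prelim} collects facts about two-point invariants. Section~\ref{geom} proves
the polynomiality statement. Section~\ref{oper} analyzes the operators near $q_0$, and
section~\ref{proofs} deduces the main results.

\section{Preliminary lemmas}\label{prelim}

\subsection{Deformations}

We use the following facts about the universal Poisson deformation of $X$
\cite{Na1,Na2,BPW}. It is a smooth $T$-equivariant family of symplectic varieties over
$H^2(X,\CC)$, and the symplectic form on the fiber over $\xi$ has class $\xi$. The group
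$\bS$ acts on the base with weight $w$. The total space is projective over its
affinization, which is a cone with central fiber $X_0$. The fibers are affine outside a
finite union of linear hyperplanes.

Fix an ample class $\xi_1$ and restrict the family to the line $\CC\xi_1$. This gives
$$\cX\xrightarrow{\ \pi\ }\cX_0\xrightarrow{\ \lambda\ }\mathbf A^1,$$
with fibers $X_\lambda$. A complete curve in a fiber has period zero, and it has positive
degree against $\xi_1$. Hence $\pi$ is an isomorphism where $\lambda\neq0$. The canonical
bundle of $\cX$ is trivial, so $H^1(\cX,\mathcal O)=0$.

\subsection{Two-point classes}

For $\beta\ne0$, the space $\Mbar_{0,2}(\cX,\beta)$ has virtual dimension $2n$. Its
evaluation map is proper, with image in $Z$. Therefore
$$L_\beta=\ev_*[\Mbar_{0,2}(\cX,\beta)]^{\vir}$$
is a symmetric $2n$-dimensional cycle on $Z$ with rational coefficients. It does not
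contain the diagonal, because $\pi$ is birational. The corresponding class for $X$ is the
Gysin pullback to $\lambda=0$, which equals $w\hbar L_\beta$. The divisor equation gives
\begin{equation}\label{divisoreq}
D*\;=\;D\cup\;+\;w\hbar\sum_{\beta\ne0}(D\cdot\beta)\,q^\beta L_\beta .
\end{equation}

\begin{lem}\label{rays}
The classes $\beta$ with $L_\beta\neq0$ lie on finitely many rays.
\end{lem}

\begin{proof}
Suppose that $\beta$ is effective and that $\beta^\perp$ is not one of the hyperplanes
above. Choose $\xi_0\in\beta^\perp$ outside all of them, and consider the family over the
plane spanned by $\xi_0$ and $\xi_1$. A curve of class $\beta$ in this family lies over
the line $\CC\xi_0$, and hence over the origin. The two-point virtual class of this family
has dimension $2n+1$, so its pushforward to $Z$ is zero. The cycle $L_\beta$ is a Gysin
pullback of this pushforward.
\end{proof}

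Let $\Delta$ be the set of primitive generators of these rays. We define
$$Q_\alpha(y)=\sum_{d\ge1}d\,L_{d\alpha}\,y^d\in\cS[[y]].$$
With this definition, \eqref{divisoreq} is the formula of Proposition~\ref{divisors}(b),
so far as an identity of formal series.

\subsection{Integrality}

\begin{lem}\label{gauss}
There are cycles $n_d$ with integer coefficients such that
$d\,L_{d\alpha}=\sum_{e\mid d}e\,n_e$.
\end{lem}

\begin{proof}
Let $Z'$ be a $2n$-dimensional component of $Z$ other than the diagonal, and let
$\ell_\beta$ be its coefficient in $L_\beta$. Choose a smooth locally closed subvariety of
$\cX\times\cX$ of codimension $2n$ that meets $Z$ only at a general point of $Z'$, and
transversally. Its preimage $M\subset\Mbar_{0,2}(\cX,\beta)$ is proper, has virtual
dimension $0$, and has virtual degree $\ell_\beta$. Let $\mathbb L$ be the cotangent line
at the first marking. We claim that
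\begin{equation}\label{moebius}
\chi(M,\mathcal O^{\vir}\otimes\mathbb L)=
\sum_{k\mid\beta}\frac{\boldsymbol\mu(k)}{k}\,\ell_{\beta/k},
\end{equation}
where $\boldsymbol\mu$ is the M\"obius function. The left side is an integer, so the lemma
follows by M\"obius inversion.

We apply the virtual Kawasaki formula \cite{To}. It expresses the left side of
\eqref{moebius} as an integral over the inertia stack, which carries the virtual class
given by the fixed part of the obstruction theory. A point of the inertia stack is a map
$f:C\to\cX$ together with an automorphism $g$. We sort these points by the component
$\mathfrak N$ containing $(C,g)$ in the smooth stack of two-pointed prestable genus $0$
curves with an automorphism of a given finite order.

The fixed part of $R\Gamma(C,f^*T_\cX)$ is the usual complex for the induced map from
$C/g$, and it has rank $2n+1$. The locus over $\mathfrak N$ thus has virtual dimension
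$1+\dim\mathfrak N$. Passing to the quotient curve, with its branch points marked, pushes
the virtual class of this locus forward to a multiple of an ordinary stable map class.

Let $(C,g)$ be general in $\mathfrak N$. Suppose that $C/g$ has $v$ components, and that
it has $a$ branch points which are neither nodes nor markings. Call these branch points
free. Counting special points gives
$$\dim\mathfrak N=2(v-1)+2+a-3v=a-v.$$
The stabilizer of a component of $C$ fixes the special point leading to the first marking.
So each component of $C/g$ has at most one free branch point. The components on the path
between the two markings have none. Hence $a\le v-1$, and only the loci with $a=v-1$ can
contribute. These have virtual dimension $0$. On each of them the integrand is a constant,
determined by the ranks of the eigenspaces of $g$.

Suppose that $a=v-1>0$. Then $C/g$ has an end component whose only special points are one
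node and one free branch point. By stability it carries nonzero degree. Forgetting that
branch point has one-dimensional fibers, so it pushes the virtual class to zero. Such
loci contribute nothing.

There remains the case $v=1$, where $C\to C/g$ is a cyclic cover of degree $k$ branched at
the two markings. There is one such locus for each $k\mid\beta$ and each primitive $k$-th
root of unity $\zeta$, the eigenvalue of $g$ on $\mathbb L$. Its virtual degree is
$\ell_{\beta/k}/k$. Each moving eigenspace of the virtual tangent space has rank
$\chi(\PP^1,\mathcal V(-1))$, where $\mathcal V$ is a bundle of degree $0$. This rank is
zero, so the integrand is $\zeta$. Summing over $\zeta$ gives \eqref{moebius}.
\end{proof}

\section{Geometric calculations}\label{geom}

\subsection{Section counts}

Let $t$ be a coordinate on $\PP^1$. Glue two trivial $X$-bundles over $\{t\neq\infty\}$
and $\{t\ne0\}$ by the conical action, so that a section is a pair of maps with
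$$t\cdot s_-(t)=s_+(t).$$
If $f$ is a function on $X_0$ of degree $a$, then $f(s_+(t))$ is a polynomial of degree at
most $a$. The chosen linearizations assign a class $\beta\in N$ to each section.

Fix distinct points $t_1,\dots,t_r$ with $|t_i|<1$. Let $M_\beta$ be the space of genus
$0$ stable maps to this bundle that have degree $1$ over $\PP^1$, class $\beta$, and
$i$-th marking over $t_i$. Using $T$-localization, define
$$\mathsf F(\gamma_1,\dots,\gamma_r)=\sum_\beta q^\beta
\int_{[M_\beta]^{\vir}}\prod_i\ev_i^*\gamma_i .$$
This is a series with coefficients in $\KK$, supported in finitely many translates of the
effective cone. The Seidel element $\sigma$ is defined by $(\sigma,\gamma)=\mathsf F(\gamma)$.

We need three standard properties of these counts; see \cite{Se,BMO}, \cite[\S8]{MO} and
\cite[\S3]{Ir}. Let $\mathsf M_i(\hbar)$ be the matrix of $D_i*$ in our fixed basis, and
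define $\partial_i$ by $\partial_iq^\beta=(D_i\cdot\beta)q^\beta$.
\begin{enumerate}
\item[(S1)] We have $\mathsf F(\gamma_1,\dots,\gamma_r)=(\sigma,\gamma_1*\dots*\gamma_r)$.
This is the splitting axiom, applied as the points $t_i$ collide.
\item[(S2)] The element $\sigma$ is invertible. Its inverse is the Seidel element of the
inverse action of $\bS$.
\item[(S3)] There is a matrix $\mathsf S(z)$, a power series in $z$ with
$\mathsf S(0)=\sigma*$, such that
$$z\,\partial_i\mathsf S=\mathsf M_i(\hbar+z)\,\mathsf S-\mathsf S\,\mathsf M_i(\hbar).$$
This is the shift operator, which counts sections equivariantly for the rotation of
$\PP^1$.
\end{enumerate}
The sign in (S3) reflects the fact that the constant section at an $\bS$-fixed point $p$
has degree $\partial_\hbar(D_i|_p)$ against $D_i$.

The rest of this section proves the following statement.

\begin{prop}\label{poly}
If $r\le w+2$, then $\mathsf F(\gamma_1,\dots,\gamma_r)$ lies in $\KK[N]$.
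\end{prop}

By inserting the class $1$, we may assume that $r=w+2$. We will use the differential
$$\nu=\frac{dt}{(t-t_1)\cdots(t-t_{w+2})}.$$
Its residues $\rho_i$ at the points $t_i$ are nonzero, and $t^w\nu$ is regular on
$|t|\ge1$, including at $t=\infty$.

\subsection{Regluing}

Choose $T$-homogeneous generators $f$ of the maximal ideal of the vertex of $\cX_0$. Let
$h_1,\dots,h_m$ list the functions
$$t^jf,\qquad w+1-\deg f\le j\le w+1 .$$
The numbers $\oint_{|t|=1}t^jp(t)\,\nu$, for $j$ in this range, are triangular linear
combinations of the coefficients of a polynomial $p$ of degree at most $\deg f$. In
particular they determine $p$.

For fixed $t$, each $h_j$ has a Hamiltonian vector field $\xi_j$ along the fibers of
$\lambda$, defined by $\iota_{\xi_j}\omega=dh_j$. For $u\in\CC^m$, let $\phi_u$ be the
composition of the flows of $\xi_1,\dots,\xi_m$, in this order, for the times
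$u_1,\dots,u_m$. It is defined for small $u$, for $t$ near the unit circle, and near the
compact set $\pi^{-1}(0)$. It descends to $\cX_0$. Regard $\phi$, for fixed $t$ and
$\lambda$, as a function of both $u$ and the point. Then
\begin{equation}\label{flow}
\phi^*\omega=\omega+\sum_j du_j\wedge dH_j ,
\end{equation}
where $H_j$ is $h_j$ composed with the first $j-1$ flows. For a single flow this is
immediate, and the general case follows by composition.

Now glue the two trivial $\cX$-bundles near the unit circle by the rule
\begin{equation}\label{glue}
t\cdot s_-(t)=\phi_u\bigl(s_+(t)\bigr),
\end{equation}
and do the same for $\cX_0$. We obtain a proper map $\cE\to\cE_0$ of analytic spaces over
$\CC^m\times\PP^1$, defined near $u=0$ and near the vertex section. The maximal compact
subgroup $K\subset T$ acts on these spaces, if it acts on the $u_j$ by suitable
characters. Since $H^1(\cX,\mathcal O)=0$, the fields $\xi_j$ lift to line bundles on
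$\cX$. Our line bundles therefore extend to $\cE$. So section classes are still defined,
and $\cE\to\cE_0$ is projective.

Let $\cB$ be the germ of the relative Douady space of pairs $(u,s)$, where $s$ is a
section of $\cE_0$ over $u$. Its origin is the vertex section over $u=0$. The flows
preserve $\lambda$, so $\lambda(s_+(t))$ is a polynomial of degree at most $w$. This gives
a map from $\cB$ to the space $\mathsf P\cong\CC^{w+1}$ of such polynomials. Define
functions on $\cB$ by
$$\eta_j=\frac1{2\pi i}\oint_{|t|=1}H_j\bigl(u,t,s_+(t)\bigr)\,\nu .$$
On the fiber $u=0$, the $\eta_j$ span the same space as the coefficients of the
polynomials $f(s_+(t))$. They therefore embed that fiber. Hence
$$(u,\eta):\cB\to\CC^{2m}$$
is an embedding of germs. We represent $\cB$ by a closed subspace of a small $K$-invariant
ball, having finitely many irreducible components, all of which contain the origin.

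Finally, we use evaluation at the points $t_i$ to form
$$\cB^+=\cB\times_{\cX_0^{\,w+2}}\cX^{\,w+2}.$$
The projection $\cB^+\to\cB$ is proper and surjective.

\subsection{Isotropy}

\begin{lem}\label{isotropy}
Every fiber of $\cB^+\to\mathsf P$ has dimension at most $e=m+n(w+2)$.
\end{lem}

\begin{proof}
The fiber over a polynomial $\lambda(t)$ embeds in
$$\CC^{2m}\times X_{\lambda(t_1)}\times\dots\times X_{\lambda(t_{w+2})}.$$
This manifold has dimension $2e$ and carries the symplectic form
$$\Omega=\sum_j du_j\wedge d\eta_j+\sum_i\rho_i\,\omega_i ,$$
where $\omega_i$ is the form on the $i$-th factor. It suffices to show that $\Omega$
vanishes on every connected complex submanifold $\Sigma$ contained in the fiber. In doing
so, we may replace $\Sigma$ by any nonempty open subset.

We use the theorem of Kebekus and Schnell \cite{KS}: reflexive differential forms can be
pulled back along any holomorphic map between spaces with rational singularities, compatibly
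with composition and with the usual pullback. Since $X_0$ has rational singularities, we
can pull $\omega$ back along any map from a manifold to $X_0$. If the map lifts to $X$, the
result is the ordinary pullback by any lift.

For each $t$ we thus have $2$-forms $\omega_\pm(t)=s_\pm(t)^*\omega$ on $\Sigma$. We claim
that they are holomorphic in $t$ on the two discs. If $\lambda(t)$ is identically zero,
they are restrictions of forms pulled back to the product of $\Sigma$ with a disc.
Otherwise, $s_\pm$ lift meromorphically to $\cX$. The indeterminacy locus has codimension
at least $2$, so the lifts are holomorphic after shrinking $\Sigma$. We can then pull back
the relative symplectic form of $\cX$. This proves the claim. In both cases,
$\omega_+(t_i)=\omega_i|_\Sigma$.

Equation \eqref{flow} also holds for reflexive forms on $X_0$. Together with \eqref{glue},
it gives
$$t^w\omega_-(t)=\omega_+(t)+\sum_j du_j\wedge dH_j,\qquad |t|=1.$$
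Multiply by $\nu/2\pi i$ and integrate over the unit circle. The left side gives zero,
since $t^w\nu$ is regular on the outer disc. By the residue theorem, the right side gives
$\Omega|_\Sigma$.
\end{proof}

\begin{lem}\label{generic}
Each irreducible component $\cZ\subset\cB$ of dimension $e+w+1$ contains a section that
lies entirely in the locus over which $\cE\to\cE_0$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{isotropy}, the fibers of $\cZ\to\mathsf P$ have dimension at most $e$. So
this map is open, with fibers of pure dimension $e$. Its image contains $0$, and therefore
contains
$$\lambda_*(t)=\varepsilon\,(t-t_1)\cdots(t-t_w)$$
for small $\varepsilon\neq0$. A section over $\lambda_*$ can leave the isomorphism locus
only at $t_1,\dots,t_w$. If it does so, the fiber of $\cB^+\to\cB$ over it has positive
dimension, by Zariski's main theorem. By Lemma~\ref{isotropy}, such sections form a subset
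of dimension less than $e$. They cannot fill the fiber of $\cZ$ over $\lambda_*$.
\end{proof}

\subsection{Proof of Proposition \ref{poly}}

Let $\cM_\beta$ be the analytic stack of pairs $(u,f)$, where $f$ is a stable section of
$\cE$ over $u$ of class $\beta$, marked over the points $t_i$, whose image in $\cE_0$
belongs to $\cB$. The pullback of $\cE\to\cE_0$ along the universal section is projective
over $\cB$, and $\cM_\beta$ parametrizes stable maps to its fibers. So $\cM_\beta$ is
closed in the product of $\cB$ with a smooth proper stack of genus $0$ maps to a product of
projective spaces. In particular, the natural map
$$p:\cM_\beta\to\cB^+$$
is proper.

The stack $\cM_\beta$ has the usual obstruction theory $R\Gamma(f^*T_{\cX/\mathbf A^1})$,
relative to the domain curve and to $\CC^m\times\mathsf P$. The ample bundle provides a
global two-term resolution. The construction of \cite{BF} therefore applies in the analytic
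category. It gives a $K$-invariant cone in a vector bundle, and hence a virtual class in
$K$-equivariant Borel--Moore homology, compatible with base change. The vertical tangent
bundle has rank $2n$ and has degree $nw$ on a section. So the virtual dimension is
$$m+(w+1)+2n+nw=e+w+1 .$$

By Lemma~\ref{isotropy}, we have $\dim\cB^+\le e+w+1$. Suppose that $p(\cM_\beta)$ has a
component of dimension $e+w+1$. At a general point of this component all $\lambda(t_i)$
are nonzero, so $\cB^+\to\cB$ is an isomorphism there. The component therefore maps onto
one of the finitely many components $\cZ$ of Lemma~\ref{generic}. Over the section
provided by that lemma there is exactly one stable section, namely its lift. Hence $\cZ$
determines $\beta$.

It follows that $p(\cM_\beta)$ has dimension less than $e+w+1$ for all but finitely many
$\beta$. For these classes,
$$p_*[\cM_\beta]^{\vir}=0 .$$
Apply the Gysin map for the origin of $\CC^m\times\mathsf P$, and cap with the insertions
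$\gamma_i$, which are pulled back from $\cB^+$. Let $\mathsf V$ be the vector space of
coefficients of the polynomials $f(s_+(t))$. We find that the pushforward of
$\prod\ev_i^*\gamma_i\cap[M_\beta]^{\vir}$ to $\mathsf V$ vanishes on an invariant
neighborhood of $0$. All $\bS$-weights of $\mathsf V$ are positive. The localized integral
is the restriction of this pushforward to $0$, divided by the Euler class of $\mathsf V$.
It is therefore zero. \qed

\section{Operator calculations}\label{oper}

\subsection{Proof of Proposition \ref{divisors}(a)--(c)}

Since $w+2\ge3$, Proposition~\ref{poly} and (S1) show that
\begin{equation}\label{laurent}
\text{the matrices of $\sigma*$ and $\sigma*\gamma*$ have entries in $\KK[N]$}
\end{equation}
for every $\gamma\in H$. By (S2), the structure constants of $*$ are rational functions
of $q$ over $\KK$. They are also homogeneous polynomials in the equivariant parameters,
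whose coefficients are series in $q$. Evaluating the parameters at sufficiently many
general points shows that each of these series is rational over $\CC$. A rational series
supported on effective classes lies in $\Frac\Lambda$. To see this, decompose a
denominator into cosets of the lattice that those classes generate. This proves (a).

Take $D$ ample. By (a), the sum $\sum_\alpha(D\cdot\alpha)Q_\alpha(q^\alpha)$ is rational.
Let $\alpha$ span an extremal ray of the cone generated by $\Delta$. Grade $\CC[N]$ by a
linear form that vanishes on $\alpha$ and is positive on the rest of $\Delta$. Clearing
denominators and taking the terms of lowest degree shows that $Q_\alpha$ is rational.
Subtracting this term and repeating the argument proves (b).

For (c) we use a theorem of Minton \cite{Mi}; see also \cite{BHS}. Suppose that the Taylor
coefficients of a rational function in $\QQ(y)$ are $p$-integral and satisfy
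$$a_{dp^j}\equiv a_{dp^{j-1}}\pmod{p^j}$$
for all $d,j\geq1$ and almost all primes $p$. Then the function is a $\QQ$-linear
combination of functions $yU'(y)/U(y)$ with $U\in\ZZ[y]$.

Expand $Q_\alpha$ in a $\QQ$-basis of the image in $\cS$ of the symmetric rational cycles.
By Lemma~\ref{gauss}, each coordinate satisfies these congruences. So the poles of
$Q_\alpha$ in $\CC^*$ are simple, and each $c_{\alpha,\zeta}$ is the image of a symmetric
rational cycle. By section~\ref{steinberg}, it is self-adjoint. \qed

\subsection{Splitting near $q_0$}\label{split}

Introduce formal coordinates $x_1,\dots,x_b$ at $q_0$ by
$$E=\sum_i x_iD_i,\qquad q^\beta=q_0^\beta\,e^{E\cdot\beta}.$$
Then $\partial_i=\partial/\partial x_i$. Let $g\in\Lambda$ be a common denominator of the
structure constants, and put
$$\widehat H=H\otimes_{\kk_0}\kk[[x]].$$
The quantum product makes $\widehat H[g^{-1}]$ a commutative algebra. We have
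$$E*\;=\;E\cup\;+\;w\hbar\sum_\alpha(E\cdot\alpha)\,
Q_\alpha\bigl(q_0^\alpha e^{E\cdot\alpha}\bigr).$$
Since the poles of $Q_\alpha$ are simple, this matrix has entries in $\kk_0[[x]]$, and
\begin{equation}\label{euler}
E*\;\equiv\;w\hbar\,c\pmod{(x)} .
\end{equation}

The operator $c$ is self-adjoint, so it is diagonalizable with real eigenvalues $\mu$. Let
$k_\mu$ be the multiplicity of $\mu$. The differences $w\hbar(\mu-\mu')$ are units of
$\kk$. Hensel's lemma therefore factors the characteristic polynomial of $E*$ into pairwise
comaximal factors that lift the polynomials $(y-w\hbar\mu)^{k_\mu}$. This gives orthogonal
idempotents
$$e_\mu\in\kk[[x]][E],\qquad \sum_\mu e_\mu=1,$$
where powers of $E$ are taken in the quantum product. Each operator $e_\mu*$ preserves
$\widehat H$ and reduces modulo $(x)$ to a spectral projector of $c$. We write
$$\widehat H_\mu=e_\mu*\widehat H .$$
On $\widehat H_\mu$ with $\mu\ne0$, the operator $E*$ satisfies a monic equation whose
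constant term is a unit. Hence
\begin{equation}\label{dies}
e_\mu\in E*\kk[[x]][E]\qquad\text{for }\mu\neq0 .
\end{equation}

\subsection{Vanishing order of the Seidel element}

By \eqref{laurent}, the operator $\sigma*$ acts on the free module
$\widehat H_\mu\otimes_{\kk[[x]]}\KK[[x]]$. Let $\delta_\mu\in\KK[[x]]$ be its determinant.
It is nonzero by (S2).

\begin{lem}\label{order}
The series $\delta_\mu$ vanishes at $x=0$ to order exactly $w\mu k_\mu$.
\end{lem}

\begin{proof}
Write $\mathsf S=\mathsf S_0+z\mathsf S_1+\cdots$, so that $\mathsf S_0=\sigma*$. The
coefficient of $z$ in (S3) is
$$\partial_i\mathsf S_0=(\partial_\hbar\mathsf M_i)\,\mathsf S_0+[\mathsf M_i,\mathsf S_1].$$
These are linear equations for $\mathsf S_1$ with coefficients rational in $q$. They have a
solution in formal series, so they also have a rational solution. We use the rational
solution and expand at $q_0$.

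Let $\Pi$ be the operator $e_\mu*$. It commutes with $\mathsf S_0$ and with each
$\mathsf M_i$. Multiply the equation by $\Pi\,\mathsf S_0^{-1}$ and take the trace. The
commutator drops out, and we get
$$\tr\bigl(\Pi\,\mathsf S_0^{-1}\partial_i\mathsf S_0\bigr)=
\tr\bigl(\Pi\,\partial_\hbar\mathsf M_i\bigr).$$
The left side is $\partial_i\delta_\mu/\delta_\mu$. Indeed,
$\delta_\mu=\det(\mathsf S_0\Pi+1-\Pi)$, and the terms involving $\partial_i\Pi$ have
trace zero because $\partial_i\Pi$ interchanges the image and the kernel of $\Pi$.

Multiplying by $x_i$ and summing over $i$ gives
$$\sum_ix_i\partial_i\delta_\mu=\delta_\mu\cdot\tr\bigl(\Pi\,\partial_\hbar(E*)\bigr).$$
The matrix of $c$ is constant in our basis. So by \eqref{euler}, the trace on the right is
a power series with constant term $w\mu k_\mu$. Now compare the homogeneous terms of lowest
degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divisors}(d)]
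Choose $q_0$ with $q_0^\alpha=\zeta$, such that $Q_{\alpha'}$ is regular at
$q_0^{\alpha'}$ for all $\alpha'\ne\alpha$. Then $c=c_{\alpha,\zeta}$. An order of
vanishing is nonnegative, so Lemma~\ref{order} gives $\mu\ge0$.
\end{proof}

\subsection{The finite factor}

\begin{prop}\label{closed}
The module $\widehat H_0$ is closed under the quantum product.
\end{prop}

\begin{proof}
By Lemma~\ref{order}, the determinant $\delta_0$ is a unit. So $\sigma*$ is an
automorphism of $\widehat H_0\otimes\KK[[x]]$. For $\gamma\in H$, the operator
$\sigma*\gamma*$ is regular by \eqref{laurent} and commutes with $e_0*$, so it preserves
the same module. Hence $\gamma*$ preserves $\widehat H_0\otimes\KK[[x]]$.

For $v\in\widehat H_0$, the coordinates of $\gamma*v$ thus lie in
$$g^{-1}\kk[[x]]\cap\KK[[x]].$$
This intersection is $\kk[[x]]$. Indeed, $g$ has coefficients in $\CC$, so multiplication
by $g$ commutes with the coefficientwise extension of any $\CC$-linear projection
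$\KK\to\kk$. Therefore $\gamma*v\in\widehat H_0$. Since $H$ spans $\widehat H$, the
proposition follows.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

The map $\kk_0\otimes\Lambda\to\kk[[x]]$ is flat. It is a composition of localizations, a
free extension of group rings, and the completion of the Noetherian ring $\kk[N]$. Hence
$$\widehat P=P\otimes_{\kk_0\otimes\Lambda}\kk[[x]]$$
is the subalgebra of $\widehat H[g^{-1}]$ generated by $\widehat H$, and
$$\widehat P/(x)\widehat P=R[\hbar^{-1}]=R'[\hbar^{-1}].$$

The element $E$ lies in $(x)\widehat P$. By \eqref{dies}, so does $1-e_0$. The algebra
$e_0*\widehat P$ is generated by $\widehat H_0$, so it equals $\widehat H_0$ by
Proposition~\ref{closed}. We conclude that
\begin{equation}\label{fiber}
R'[\hbar^{-1}]=\widehat H_0/(x)\widehat H_0=(\ker c)[\hbar^{-1}].
\end{equation}
Under this identification, $\psi$ is the projection onto $\ker c$ along $\im c$. This
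proves (b). Since $\ker c$ is torsion-free, it also shows that $\ker\psi\subset\im c$.

For the opposite inclusion, repeat the construction of $\widehat P$ with $\kk_0$ in place
of $\kk$. Then $\widehat P/(x)\widehat P=R$. For $\gamma\in H$, equation \eqref{euler}
gives
$$w\hbar\,c(\gamma)\equiv E*\gamma\equiv0\pmod{(x)\widehat P}.$$
So the image of $c(\gamma)$ in $R$ is annihilated by $\hbar$, and $\psi(c(\gamma))=0$.

Finally, the residues $c_{\alpha,\,q_0^\alpha}$ are positive semidefinite elements of
$\cS$. The kernel of their sum is the intersection of their kernels, and the image of
their sum is the sum of their images. \qed

\subsection{Proofs of the corollaries}

The decomposition in Corollary~\ref{ih} follows from \eqref{fiber} and \eqref{decomp}.
Freeness holds because $c$ is a constant matrix in our basis. The idempotent $e_0*$ is
self-adjoint for the Poincar\'e pairing. So the pairing restricts to a perfect invariant
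form on $\widehat H_0\otimes\KK[[x]]$, and hence on its fiber at $x=0$. The operator $c$
vanishes on the term for the open leaf, since no $L_\beta$ contains the diagonal. This
gives the last assertion of Corollary~\ref{ih}.

If the divisor operators are regular at $q_0$, then $c=0$ by \eqref{euler}. In that case
$\widehat H_0=\widehat H$, and Corollary~\ref{regular} is Proposition~\ref{closed}. \qed

\section{Further directions}

\subsection{Hilbert schemes of the plane}\label{hilb}

Let $X$ be the Hilbert scheme of $d$ points in $\CC^2$. By \cite{OP}, the $q$-dependent
part of the divisor operator is
$$(t_1+t_2)\sum_{k>0}\left(\frac k2\,\frac{(-q)^k+1}{(-q)^k-1}
-\frac12\,\frac{(-q)+1}{(-q)-1}\right)\mathfrak p_{-k}\mathfrak p_k .$$
Here $t_1+t_2=w\hbar$, and $\mathfrak p_{-k}\mathfrak p_k$ multiplies the Nakajima class of
a partition by $k$ times the number of its parts equal to $k$.

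If $-q_0$ is a root of unity of order $\ell>1$, then
$$c=\sum_{\ell\mid k}\mathfrak p_{-k}\mathfrak p_k ,$$
and otherwise $c=0$. In the first case, Theorem~\ref{main} shows that the partitions of
$d$ with no part divisible by $\ell$ form a basis of $R'[\hbar^{-1}]$. For $d\ge3$ there
are at least two such partitions, whereas $IH^*_{\bG}(X_0)$ has rank one. So the extra
summands in Corollary~\ref{ih} cannot be omitted in general.

\subsection{Surjectivity without localization}\label{integral}

A class $\gamma\in\ker c$ is killed by every residue at $q_0$. So $D*\gamma$ is regular at
$q_0$ for every divisor $D$. Taking its value there and projecting to $\ker c$ defines an
action of divisors on $\ker c$. The map $\psi$ carries this action to multiplication in
$R'$.

Suppose that $\ker c$ is generated over $\kk_0$ by the class $1$ under this action. Then
$\psi(H)=\psi(\ker c)$ is the subalgebra of $R'$ generated by divisors. It contains a set
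of algebra generators of $R'$, so $\psi$ is surjective, and $R'\cong H/\im c$ with no
localization. We do not know whether $\psi$ is surjective without this hypothesis.

\end{document}
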